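\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{problem}{Problem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Calk}{Cal}
\numberwithin{equation}{section}

\begin{document}

\title{The bounded operators on $\ell_1$ are not a Calkin algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

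\begin{abstract}
We prove that there is no Banach space $X$ whose Calkin algebra $\cL(X)/\cK(X)$ is isomorphic to $\cL(\ell_1)$. We also give an explicit unital Banach algebra of density $\aleph_1$ that is not a Calkin algebra. Earlier examples had density greater than the continuum. None of the algebras $\cL(c_0)$ and $\cL(\ell_p)$, $1\leq p<\infty$, is the Calkin algebra of a separable space, and a separable space whose Calkin algebra is isomorphic in a Borel way to that of $c_0$ or $\ell_p$ is isomorphic to that space. The main tool is a splitting theorem for the Calkin extension of an arbitrary separable Banach space. No additional set-theoretic axioms are used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dividing the algebra $\cL(X)$ of bounded operators on a Banach space $X$ by the ideal $\cK(X)$ of compact operators produces the Calkin algebra $\Calk(X)$, first studied for Hilbert space in \cite{Calkin}. The realization problem, recorded in \cite{Tarbard}, asks which unital Banach algebras arise in this way, up to isomorphism. The list of positive answers begins with the scalar field, realized by Argyros and Haydon \cite{AH}. It includes the convolution algebra $\ell_1(\N_0)$ (\cite{Tarbard}) and $C(K)$ for every compact metric space $K$ (\cite{MPZ} and \cite{Motakis}). Motakis and Puglisi \cite{MP} added the unitization of $\cK(c_0)$, and asked about the compact operators on other classical spaces. Liu and Shen \cite{LS1} have since realized many nonseparable algebras on separable spaces, among them $\ell_\infty$, $H^\infty$, and the algebra of all bounded upper triangular matrices on $\ell_2$.

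Much less is known in the negative direction, and the known results rest on cardinality. Horv\'ath and Kania \cite{HK} showed by counting that some algebras of density $\mathfrak c=2^{\aleph_0}$ are not Calkin algebras of separable spaces. The first algebras that are not Calkin algebras of any space were constructed by A.~Acuaviva and P.~Acuaviva \cite{AA}. They are built for the purpose, and separable spaces are ruled out by their size, which requires density greater than $\mathfrak c$. These results leave open the possibility that every unital Banach algebra of density at most $\mathfrak c$, and so every closed unital algebra of operators on a separable space, is a Calkin algebra. We show that realization fails for one of the most familiar such algebras, and that it fails at the first uncountable density.

\begin{maintheorem}\label{thmA}
None of the following is isomorphic to the Calkin algebra of a Banach space.
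\begin{enumerate}[label=(\roman*),leftmargin=21pt]
\item The algebra $\cL(Y)$, where $Y$ is any Banach space that contains a complemented copy of $\ell_1$. In particular, this applies to $\cL(\ell_1)$ and $\cL(L_1)$.
\item The algebra $C([0,\omega_1],\cO)$, of density $\aleph_1$, where $\cO$ is the separable unital subalgebra of $\cL(\ell_1)$ given in Definition \ref{def O}.
\end{enumerate}
\end{maintheorem}

All the realizations listed above use separable spaces. For those, the obstruction covers the other classical sequence spaces as well.

\begin{maintheorem}\label{thmB}
Let $Y$ contain a complemented copy of $c_0$ or of $\ell_p$, for some $1\leq p<\infty$. Then $\cL(Y)$ is not isomorphic to the Calkin algebra of a separable Banach space.
\end{maintheorem}

Thus, among separable spaces, the theorem of \cite{MP} does not extend from $\cK(c_0)$ to $\cL(c_0)$, and that of \cite{LS1} does not extend from the triangular matrices to $\cL(\ell_2)$. The obstruction depends on the multiplication. Indeed, $\cL(\ell_1)=\ell_1(c_0)^*$ has a separable predual, so by \cite{LS2} it is isomorphic to a Calkin algebra as a Banach space.

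Eidelheit \cite{Eidelheit} proved that the algebra $\cL(X)$ determines $X$. Our method gives a version of this modulo compact operators, for isomorphisms with Borel graph (Definition \ref{def Borel}).

\begin{maintheorem}\label{thmC}
Let $E$ be $c_0$ or $\ell_p$, $1\leq p<\infty$, and let $X$ be separable. If there is a Borel isomorphism of Banach algebras from $\Calk(E)$ onto $\Calk(X)$, then $X$ is isomorphic to $E$.
\end{maintheorem}

We outline the argument. In \cite{MP}, the matrix units of $\cK(c_0)$ lift to operators, but the norm of $\cK(c_0)$ is only recovered in the quotient. We show that this cannot happen in the presence of enough symmetry. Suppose that $X$ is separable and that the group of all permutations of $\N$ is represented in $\Calk(X)$ in a Borel way. Theorem \ref{splitting} states that any separable subalgebra commuting with this representation, once cut down by a suitable idempotent, lifts to $\cL(X)$ by a bounded homomorphism. No basis or approximation property is needed. If $\Calk(X)$ is isomorphic to $\cL(\ell_p)$, then the Borel condition holds automatically, because an operator is determined by countably many rows. The lifting produces a projection of $X$ onto a copy of $\ell_p$, and all rows of its class in the Calkin algebra vanish. This contradiction proves Theorem \ref{thmB}.

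Two shorter arguments complete the proof of Theorem \ref{thmA}. Nonseparable spaces are excluded in Section \ref{nonseparable section}, following the idea of \cite{AA} that algebraic relations can force an operator into $\ell_1$. For part (ii), separable spaces are excluded by an ordinal index.

We first derive the consequences of the splitting theorem, in Section \ref{essential section}. Its proof occupies Sections \ref{generic section} and \ref{splitting section}, and the algebra of density $\aleph_1$ is treated in Section \ref{aleph section}.

\section{Corners and Borel structure}

In this section we fix notation and collect standard facts. Scalars are complex and homomorphisms of Banach algebras are bounded. The quotient map onto a Calkin algebra is denoted by $\cQ$, and $S\sim T$ means that $S-T$ is compact. A \emph{corner} of an algebra $\cB$ is a subalgebra $e\cB e$, where $e$ is a non-zero idempotent.

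\begin{proposition}\label{corners}
Every idempotent $e\in\Calk(X)$ equals $\cQ P$ for some projection $P$ on $X$. For any such $P$, the algebra $e\Calk(X)e$ is isomorphic to $\Calk(PX)$.
\end{proposition}

\begin{proof}
Let $\cQ S=e$. As $S^2-S$ is compact, the spectrum of $S$ is countable, so it misses a circle $|z-1|=r$ with $0<r<1$. The Riesz projection $P$ of $S$ associated with this circle satisfies $\cQ P=e$. For the second assertion, $T\mapsto\cQ(TP)$ is a homomorphism of $\cL(PX)$ onto $e\Calk(X)e$ with kernel $\cK(PX)$.
\end{proof}

\begin{notation}
Throughout, $E$ denotes $c_0$ or $\ell_p$, $1\leq p<\infty$, with unit vector basis $(e_i)$. The matrix unit $e_{i,j}\in\cL(E)$ is the operator $z\mapsto e_j^*(z)e_i$.
\end{notation}

\begin{remark}\label{Cal E}
The algebra $\Calk(E)$ is simple, by \cite{GMF}. It is also nonseparable, since the coordinate projections onto the members of an uncountable almost disjoint family have classes at mutual distance at least one. Every infinite dimensional complemented subspace of $E$ is isomorphic to $E$, by \cite{Pelczynski}.
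\end{remark}

\begin{notation}\label{seminorms}
For a separable space $X$, fix finite dimensional subspaces $F_1\subset F_2\subset\cdots$ with dense union, and let $q_m:X\to X/F_m$ be the quotient maps. For $T\in\cL(X)$, put $\|T\|_m=\|q_mT\|$. Then $T$ is compact if and only if $\lim_m\|T\|_m=0$.
\end{notation}

For separable $X$, each closed ball of $\cL(X)$ is a Polish space in the strong operator topology, and we give $\cL(X)$ the resulting standard Borel structure. Multiplication is jointly continuous on balls, and the seminorms $\|\cdot\|_m$ are lower semicontinuous. In particular, $\cK(X)$ is a Borel set and $\sim$ is a Borel relation.

Let $G$ be the Polish group of all permutations of $\N$, with the topology of pointwise convergence.

\begin{definition}\label{def Borel}
Let $X$ be separable.
\begin{enumerate}[label=(\alph*),leftmargin=21pt]
\item A \emph{Borel representation} of $G$ in $\Calk(X)$ is a homomorphism $\varphi$ from $G$ to the invertible group of $\Calk(X)$ such that $\sup_g\|\varphi(g)\|<\infty$ and $\{(g,T):\cQ T=\varphi(g)\}$ is Borel in $G\times\cL(X)$.
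\item A homomorphism $\Psi:\Calk(E)\to\Calk(X)$ is \emph{Borel} if the set $\{(S,T):\Psi(\cQ S)=\cQ T\}$ is Borel in $\cL(E)\times\cL(X)$.
\end{enumerate}
\end{definition}

For example, (b) holds whenever $\Psi$ is induced by a Borel map from $\cL(E)$ to $\cL(X)$, which need not be linear or multiplicative.

We use the following results from descriptive set theory. A map on a Polish space is called \emph{analytically measurable} if it is measurable for the $\sigma$-algebra generated by the analytic sets. This property is preserved by precomposition with continuous maps and by postcomposition with Borel maps.
\begin{enumerate}[label=(D\arabic*),leftmargin=30pt]
\item\label{D1} If $U,V$ are Polish and a Borel set $R\subset U\times V$ projects onto $U$, then $R$ contains the graph of an analytically measurable map from $U$ to $V$ (\cite[Theorem 18.1]{Kechris}).
\item\label{D2} An analytically measurable map between Polish spaces has a continuous restriction to some comeager set (\cite[Theorems 21.6 and 8.38]{Kechris}).
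\item\label{D3} A well-founded Borel relation on a standard Borel space has countable rank (\cite[Theorem 31.1]{Kechris}).
\end{enumerate}

\section{Calkin algebras of nonseparable spaces}\label{nonseparable section}

Countably many compact operators on a nonseparable space are annihilated by a single non-zero functional. Relations and norm estimates in the Calkin algebra therefore become exact on the orbit of that functional. Here we use this to obtain the form of the idea from \cite{AA} that we need.

\begin{definition}
An \emph{$\ell_1$-system} in a unital Banach algebra is a pair of sequences $(a_n)$, $(b_n)$ such that $b_na_n=1$ for all $n$,
\[\sup_n\|a_n\|<\infty,\quad\text{and}\quad\sup\Big\{\Big\|\sum_{n\in F}b_n\Big\|:F\subset\N\text{ finite}\Big\}<\infty.\]
\end{definition}

\begin{remark}\label{standard system}
Identify $\ell_1$ with $\ell_1(\ell_1)$ through a bijection of $\N$ with $\N^2$. Let $a_n$ be the inclusion of $\ell_1$ as the $n$th summand, and let $b_n$ be the map that returns the $n$th component. These operators form an $\ell_1$-system in $\cL(\ell_1)$, with both suprema equal to one. Unital homomorphisms send $\ell_1$-systems to $\ell_1$-systems.
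\end{remark}

\begin{proposition}\label{dichotomy}
If $\Calk(X)$ contains an $\ell_1$-system, then $X$ is separable or $X$ contains a complemented copy of $\ell_1$.
\end{proposition}

\begin{proof}
There are $C>0$ and operators $A_n$ and $B_F$ of norm at most $C$ such that $\cQ A_n=a_n$ and $\cQ B_F=\sum_{n\in F}b_n$, for all $n$ and all finite $F$. Write $B_n=B_{\{n\}}$. The operators
\[B_nA_n-I\quad\text{and}\quad B_F-\sum_{n\in F}B_n\]
are compact and countable in number, so their ranges span a separable subspace. If $X$ is nonseparable, take a norm-one $f\in X^*$ vanishing on that subspace, and put $f_n=f\circ B_n$. Then $f_n\circ A_n=f$, so $\|f_n\|\geq1/C$, whereas
\[\Big\|\sum_{n\in F}f_n\Big\|=\|f\circ B_F\|\leq C\]
for every finite $F$. Hence $\sum_nf_n$ is weakly unconditionally Cauchy and does not converge. By two theorems of Bessaga and Pe\l czy\'nski \cite{BP}, such a series forces $X^*$ to contain $c_0$, and this in turn forces $X$ to contain a complemented copy of $\ell_1$.
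\end{proof}

\section{Algebras that contain $\cL(E)$ essentially}\label{essential section}

We now state the splitting theorem and deduce Theorems \ref{thmA}(i), \ref{thmB}, and \ref{thmC} from it. Its proof, in the next two sections, does not use the results of this one.

\begin{theorem}\label{splitting}
Let $X$ be a separable Banach space and let $\varphi$ be a Borel representation of $G$ in $\Calk(X)$. Let $\cN$ be a separable closed subalgebra of $\Calk(X)$ that commutes with $\varphi(G)$. Then there are a transposition $\tau\in G$ and a bounded homomorphism $\pi:\cN\to\cL(X)$ such that
\[\cQ\pi(a)=\frac{1-\varphi(\tau)}{2}\,a\quad\text{for all }a\in\cN.\]
\end{theorem}

\begin{notation}
Let $\widetilde E$ be the copy of $E$ whose basis is indexed by $\N^3$. For $g\in G$, let $u_g$ be the isometry of $\widetilde E$ given by $u_ge_{(n,i,l)}=e_{(g(n),i,l)}$. The map $g\mapsto u_g$ is a strongly continuous homomorphism. For $a\in\cL(E)$, let $\iota(a)\in\cL(\widetilde E)$ act as $a$ in the index $i$, for each fixed $(n,l)$. Then $\iota$ is an isometric unital homomorphism, and its range commutes with every $u_g$.
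\end{notation}

\begin{proposition}\label{complemented copy}
Let $X$ be separable and infinite dimensional. Let $\Phi:\cL(\widetilde E)\to\Calk(X)$ be a unital homomorphism such that $g\mapsto\Phi(u_g)$ is a Borel representation. Then there is a projection $R$ of $X$ onto a subspace isomorphic to $E$ such that
\[\Phi(\iota(e_{i,i}))\,\cQ R=0\quad\text{for all }i\in\N.\]
\end{proposition}

\begin{proof}
Let $\mathcal A$ be the closed unital subalgebra of $\cL(E)$ generated by the matrix units. Apply Theorem \ref{splitting} to the closure of $\Phi(\iota(\mathcal A))$. We obtain a transposition $\tau$ and a homomorphism $\sigma:\mathcal A\to\cL(X)$ with
\[\cQ\sigma(a)=\Phi\big(\iota(a)(I-u_\tau)/2\big).\]
The projection $\iota(e_{1,1})(I-u_\tau)/2$ has range isomorphic to $\widetilde E$, because the third index is unrestricted. The identity of $\widetilde E$ therefore factors through it, and its image under $\Phi$ is non-zero. So $\sigma(e_{1,1})$ is a non-zero projection. Choose $y\in X$ and $f\in X^*$ with $\sigma(e_{1,1})y=y$ and $f(y)=1$.

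For $z=(z_i)\in E$ and $x\in X$, put
\[Jz=\sigma\Big(\sum_iz_ie_{i,1}\Big)y\quad\text{and}\quad Wx=\big(f(\sigma(e_{1,j})x)\big)_{j=1}^\infty.\]
The series converges in $\mathcal A$ to an element of norm $\|z\|$, so $J:E\to X$ is bounded. For finitely supported scalars $\beta=(\beta_j)$,
\[\Big|\sum_j\beta_j(Wx)_j\Big|\leq\|f\|\,\|\sigma\|\,\|\beta\|_{E^*}\|x\|.\]
Thus $W$ is bounded into $\ell_p$ if $E=\ell_p$, and into $\ell_\infty$ if $E=c_0$. Multiplicativity gives $WJz=z$, so $J$ is an isomorphic embedding. If $E=\ell_p$, then $R=JW$ is a projection onto $JE$. If $E=c_0$, such a projection $R$ exists because every copy of $c_0$ in a separable space is complemented (\cite{Sobczyk}).

Finally, $\sigma(I)Jz=Jz$ and $\sigma(e_{i,i})Jz=z_iJe_i$. Hence $\sigma(I)R=R$ and $\sigma(e_{i,i})R$ has rank one. It follows that
\[\Phi(\iota(e_{i,i}))\,\cQ R=\Phi(\iota(e_{i,i}))\,\cQ\sigma(I)\,\cQ R=\cQ\big(\sigma(e_{i,i})R\big)=0.\qedhere\]
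\end{proof}

\begin{definition}
A non-zero unital Banach algebra $\cB$ \emph{contains $\cL(E)$ essentially} if there is a unital homomorphism $\Phi:\cL(E)\to\cB$ such that the only $b\in\cB$ satisfying $\Phi(e_{j,j})b=0$ for all $j$ is $b=0$.
\end{definition}

The algebra $\cL(E)$ itself has this property. For $E=\ell_2$, so do all properly infinite von Neumann algebras and the multiplier algebras of all non-zero stable $C^*$-algebras.

\begin{theorem}\label{essential}
Suppose that $\cB$ contains $\cL(E)$ essentially.
\begin{enumerate}[label=(\roman*),leftmargin=21pt]
\item $\cB$ is not isomorphic to the Calkin algebra of a separable Banach space.
\item If $E=\ell_1$, then $\cB$ is not isomorphic to the Calkin algebra of any Banach space.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that $\Calk(X)$ contains $\cL(E)$ essentially, by means of $\Phi$. In particular, $X$ is infinite dimensional.

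(i) Let $X$ be separable. After relabeling the basis, $\Phi$ is defined on $\cL(\widetilde E)$. For $j,k\in\N^3$, choose $C_{j,k}\in\cL(X)$ with $\cQ C_{j,k}=\Phi(e_{j,k})$. With $G$ acting on the first coordinate of $\N^3$, we have $e_{j,j}u_g=e_{j,g^{-1}j}$. By essentiality, for $g\in G$ and $T\in\cL(X)$,
\[\cQ T=\Phi(u_g)\quad\Longleftrightarrow\quad C_{j,j}T\sim C_{j,g^{-1}j}\text{ for all }j\in\N^3.\]
The right-hand side is a Borel condition on $(g,T)$. So Proposition \ref{complemented copy} applies and provides a projection $R$ of infinite rank. For $j=(n,i,l)$ we have $e_{j,j}=e_{j,j}\iota(e_{i,i})$, and thus $\Phi(e_{j,j})\cQ R=0$. By essentiality $R$ is compact, which is absurd.

(ii) By (i), $X$ is nonseparable. By Remark \ref{standard system} and Proposition \ref{dichotomy}, there is a bounded surjection $W:X\to\ell_1$. For $j\in\N$, choose $C_j$ with $\cQ C_j=\Phi(e_{j,j})$. We construct unit vectors $x_n$ such that
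\[\|x_n-x_k\|\geq1\text{ for }k<n\quad\text{and}\quad\|C_jx_n\|\leq1/n\text{ for }j\leq n.\]
Given $x_1,\ldots,x_{n-1}$, take norm-one functionals with $f_k(x_k)=1$. The identity of $\ell_1$ factors through $I-\sum_{j\leq n}e_{j,j}$, so the image of this idempotent under $\Phi$ is non-zero. By Proposition \ref{corners}, that image lifts to a projection $P$ of infinite rank. The operators $C_1,\ldots,C_n$ are compact on $PX$. Hence a suitable $x_n$ exists in the infinite dimensional space $PX\cap\bigcap_{k<n}\ker f_k$.

The operator $Rx=\sum_n(Wx)_nx_n$ is not compact, as $W$ is onto and $(x_n)$ is separated. Each $C_jR$ is compact, as $\lim_nC_jx_n=0$. This again contradicts essentiality.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA}(i) and \ref{thmB}]
If $Y$ contains a complemented copy of $E$, then $\cL(Y)$ has a corner isomorphic to $\cL(E)$. If $\cL(Y)$ is isomorphic to $\Calk(X)$, Proposition \ref{corners} shows that $\cL(E)$ is isomorphic to the Calkin algebra of a complemented subspace of $X$. Theorem \ref{essential} rules this out when $X$ is separable and when $E=\ell_1$.
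\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Identify $E$ with $\widetilde E$, and let $\Psi$ be the given isomorphism. Since $g\mapsto u_g$ is continuous, Proposition \ref{complemented copy} applies to $\Phi=\Psi\circ\cQ$. It gives a projection $R$ of $X$ onto a copy of $E$. As $\Calk(X)$ is simple, there are operators with $I\sim\sum_{i=1}^nS_iRT_i$. So a Fredholm operator on $X$ factors through $E^n$, which is isomorphic to $E$. Therefore a finite codimensional subspace of $X$ is isomorphic to a complemented subspace of $E$. By Remark \ref{Cal E}, $X$ is isomorphic to $E\oplus\C^d$ for some $d$, and hence to $E$.
\end{proof}

\section{Generic liftings of permutations}\label{generic section}

In this section and the next, $X$, $\varphi$, and $\cN$ are as in Theorem \ref{splitting}. We use Baire category to lift the finitely supported permutations so that the errors in the group law are uniformly compact near the identity. The use of generic points to stabilize a measurable lifting is familiar from the rigidity theory of $\mathcal P(\N)/\mathrm{fin}$ and of $\Calk(\ell_2)$; see \cite{Velickovic} and \cite{Farah}. Those settings come with coordinate projections. Here the projections will have to be extracted from the representation itself.

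Put $\mathfrak N=\cQ^{-1}(\cN)$, and fix $A_1,A_2,\ldots\in\mathfrak N$ whose classes are dense in $\cN$. The operators $A_i+K$, with $K$ compact, are then dense in $\mathfrak N$. For $N\geq0$, let $G_N$ be the countable group of finitely supported permutations that fix $1,\ldots,N$. The following is an asymptotic form of collective compactness (see \cite{Anselone}).

\begin{definition}
A bounded sequence $(K_k)$ in $\cL(X)$ is \emph{asymptotically compact} if $\lim_m\limsup_k\|K_k\|_m=0$. We write $S_k\approx T_k$ if $(S_k-T_k)$ is asymptotically compact.
\end{definition}

These sequences form a vector space. It contains all norm-null sequences and all constant sequences with a compact value.

\begin{proposition}\label{calculus}
Let $K_k\approx0$ and let $(S_k)$ be bounded in $\cL(X)$.
\begin{enumerate}[label=(\roman*),leftmargin=23pt]
\item $K_kS_k\approx0$.
\item If $S_k\to0$ strongly, then $\|S_kK_k\|\to0$.
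\item If $(S_k)$ converges strongly, then $S_kK_k\approx0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) follows from $\|KS\|_m\leq\|K\|_m\|S\|$. If $\|x\|\leq1$, a point $z\in F_m$ nearest to $Kx$ satisfies $\|Kx-z\|\leq\|K\|_m$ and $\|z\|\leq2\|K\|$. So, for any operator $S$ with domain $X$,
\begin{equation}\label{basic estimate}
\|SK\|\leq\|S\|\,\|K\|_m+2\|K\|\,\|S|_{F_m}\|.
\end{equation}
This gives (ii), since $\|S_k|_{F_m}\|\to0$ for each $m$. By (ii), it suffices to prove (iii) for a constant sequence $S_k=S$. For this, apply \eqref{basic estimate} to $q_lS$ and note that $\lim_l\|q_lS|_{F_m}\|=0$ for each $m$.
\end{proof}

Thus a relation $S_k\approx T_k$ may be multiplied on the right by any bounded sequence, and on the left by any strongly convergent one. We do so without further comment.

\begin{proposition}\label{rho}
There is a bounded map $\rho:G_0\to\cL(X)$ with $\rho(1)=I$ and $\cQ\rho(v)=\varphi(v)$ for all $v\in G_0$, such that the following hold whenever $v_k,w_k\in G_0$ tend to $1$.
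\begin{enumerate}[label=(\roman*),leftmargin=23pt]
\item $\rho(v_k)\to I$ strongly.
\item $\rho(v_k)\rho(w_k)\approx\rho(v_kw_k)$.
\item $\rho(v_k)A\approx A\rho(v_k)$ for every $A\in\mathfrak N$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \ref{D1}, there is an analytically measurable map $T$ from $G$ to a closed ball of $\cL(X)$ with $\cQ T(x)=\varphi(x)$ for all $x$. Consider the countably many functions of $(x,y)\in G^2$ given by
\[T(x),\qquad\|T(x)T(y)-T(xy)\|_m,\qquad\|T(x)A_i-A_iT(x)\|_m.\]
They are analytically measurable. By \ref{D2}, they all have continuous restrictions to one comeager set $\Omega\subset G^2$. The operators inside the seminorms are compact. Consequently, if $(x_k,y_k)\to(x,y)$ and all these points, including the limit, lie in $\Omega$, then
\begin{equation}\label{generic}
\begin{gathered}
T(x_k)\to T(x)\text{ strongly},\\
T(x_k)T(y_k)\approx T(x_ky_k),\qquad T(x_k)A_i\approx A_iT(x_k).
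\end{gathered}
\end{equation}
For $v,w\in G_0$, the maps
\[(g,h)\mapsto(h^{-1},wg)\quad\text{and}\quad(g,h)\mapsto(vh,h^{-1}wg)\]
are homeomorphisms of $G^2$. By the Baire category theorem, we may fix $(g,h)$ whose images under all of them lie in $\Omega$. Define
\[\rho(v)=I+\big(T(vh)-T(h)\big)T(h^{-1}).\]
Then $\rho$ is bounded and $\rho(1)=I$. Moreover, $\rho(v)-T(vh)T(h^{-1})$ is a compact operator independent of $v$, so $\cQ\rho(v)=\varphi(v)$. Applying \eqref{generic} to $(v_kh,h^{-1}g)\to(h,h^{-1}g)$ gives $T(v_kh)\to T(h)$ strongly, and hence (i).

Next apply \eqref{generic} to $(h^{-1},w_kg)$ and then to $(v_kh,h^{-1}w_kg)$. This yields
\begin{equation}\label{translation}
\begin{split}
\rho(v_k)T(w_kg)&\approx T(v_kh)T(h^{-1})T(w_kg)\\
&\approx T(v_kh)T(h^{-1}w_kg)\approx T(v_kw_kg).
\end{split}
\end{equation}
Using \eqref{translation} for the pairs $(w_k,1)$, $(v_k,w_k)$, and $(v_kw_k,1)$, we get
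\[\rho(v_k)\rho(w_k)T(g)\approx\rho(v_k)T(w_kg)\approx T(v_kw_kg)\approx\rho(v_kw_k)T(g).\]
Multiply on the right by $T(g^{-1})$. Since $T(g)T(g^{-1})\sim I$, and both $\rho(v_k)\rho(w_k)$ and $\rho(v_kw_k)$ converge strongly, (ii) follows.

Finally, \eqref{generic} and $T(h^{-1})A_i\sim A_iT(h^{-1})$ give
\[\rho(v_k)A_i\approx T(v_kh)A_iT(h^{-1})\approx A_iT(v_kh)T(h^{-1})\approx A_i\rho(v_k).\]
The operators $A$ for which $\rho(v_k)A\approx A\rho(v_k)$ form a norm-closed subspace of $\cL(X)$. It contains $\cK(X)$ by Proposition \ref{calculus}, and it contains every $A_i$. So it contains $\mathfrak N$.
\end{proof}

We now convert these relations into estimates in the operator norm. Let $\tau_n$ be the transposition of $2n-1$ and $2n$.

\begin{proposition}\label{matrix units}
There are projections $P_n$ on $X$ and $M\geq1$ such that the operators
\[\Theta(l,v,n)=P_l\,\rho(v)\,P_n,\qquad l,n\in\N,\ v\in G_0,\]
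have norm at most $M$, and the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=23pt]
\item $P_n\to0$ strongly, and $\cQ P_n=(1-\varphi(\tau_n))/2$ for all $n$.
\item For every $\e>0$ there is $N$ such that
\[\big\|\Theta(l,v,m)\Theta(m,w,n)-\Theta(l,vw,n)\big\|\leq\e\]
whenever $l,m,n>N$, $v,w\in G_N$, and $v\tau_mv^{-1}=\tau_l$.
\item For every $A\in\mathfrak N$ and $\e>0$ there is $N$ such that
\[\big\|P_lA\,\Theta(l,v,n)-\Theta(l,v,n)A\big\|\leq\e\]
whenever $l,n>N$ and $v\in G_N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $H_n=(I-\rho(\tau_n))/2$. By Proposition \ref{rho}, $H_n\to0$ strongly and
\[H_n^2-H_n=\big(\rho(\tau_n)^2-I\big)/4\approx0.\]
By Proposition \ref{calculus}(ii), the compact operators
\[K_n=H_n^4-H_n^2=(H_n^2+H_n)(H_n^2-H_n)\]
tend to zero in norm. When $\|K_n\|<1/4$, use the binomial series to define
\[P_n=\tfrac12\Big(I+(2H_n^2-I)(I+4K_n)^{-1/2}\Big).\]
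This is a projection, because $(2H_n^2-I)^2=I+4K_n$. The differences $P_n-H_n^2$ are compact and tend to zero in norm. For the finitely many remaining $n$, take any projection $P_n\sim H_n$, using Proposition \ref{corners}. This proves (i) and the existence of $M$. It also shows that $P_{n_k}\approx H_{n_k}$ whenever $n_k\to\infty$.

For (ii) and (iii), it suffices to show that the norms in question tend to zero along arbitrary sequences $l_k,m_k,n_k\to\infty$ and $v_k,w_k\to1$, subject in (ii) to $v_k\tau_{m_k}=\tau_{l_k}v_k$. Under this condition, Proposition \ref{rho}(ii) gives
\[\rho(v_k)P_{m_k}\approx\tfrac12\big(\rho(v_k)-\rho(v_k\tau_{m_k})\big)\approx P_{l_k}\rho(v_k),\]
and therefore
\[\rho(v_k)P_{m_k}\rho(w_k)P_{n_k}\approx P_{l_k}\rho(v_kw_k)P_{n_k}.\]
Multiply the difference on the left by $P_{l_k}$. By Proposition \ref{calculus}(ii), the result tends to zero in norm, which is (ii).

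By Proposition \ref{rho}(iii), an operator $A\in\mathfrak N$ commutes up to $\approx$ with each of the strongly convergent sequences $(P_{l_k})$, $(\rho(v_k))$, and $(P_{n_k})$. Hence $A\Theta(l_k,v_k,n_k)\approx\Theta(l_k,v_k,n_k)A$. Multiplying on the left by $P_{l_k}$ gives (iii) in the same way.
\end{proof}

\section{The splitting theorem}\label{splitting section}

The compressions $A\mapsto P_nAP_n$ are asymptotically multiplicative on $\mathfrak N$, and they tend to zero on compact operators. To take a limit, we move them to one fixed subspace by an approximate intertwining argument. The intertwiners are products of more and more factors, and the main point is that they stay bounded. This is where the uniformity over all of $G_N$ in Proposition \ref{matrix units}(ii) is needed.

\begin{proof}[Proof of Theorem \ref{splitting}]
Put $\delta_k=2^{-k}/(8M^2)$. For each $k$, choose $N_k$ that satisfies Proposition \ref{matrix units}(ii) with $\e=\delta_k$, and Proposition \ref{matrix units}(iii) with $\e=2^{-k}$ for each of $A_1,\ldots,A_k$. Choose $n_1<n_2<\cdots$ with $n_k>N_k$. Let $w_k$ be the permutation that exchanges $2n_k-1$ with $2n_{k+1}-1$ and $2n_k$ with $2n_{k+1}$. Then
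\[w_k\tau_{n_{k+1}}w_k^{-1}=\tau_{n_k}\quad\text{and}\quad w_j\in G_{N_k}\text{ for }j\geq k.\]
Write $X_k=P_{n_k}X$. For $j<k$, define
\[W_{j,k}=\Theta(n_j,\,w_jw_{j+1}\cdots w_{k-1},\,n_k)\quad\text{and}\quad D_j=W_{j,j+1}.\]
Let $U_1=P_{n_1}$ and $U_{k+1}=U_kD_k$. Note that $U_k=P_{n_1}U_kP_{n_k}$.

We first show that the maps $U_k:X_k\to X_1$ are isomorphisms with uniform bounds. By the choice of $N_j$,
\[\|D_jW_{j+1,k}-W_{j,k}\|\leq\delta_j\quad\text{for all }k\geq j+2.\]
For $k\geq2$, we have the telescoping identity
\[U_k-W_{1,k}=\sum_{j=1}^{k-2}U_j\big(D_jW_{j+1,k}-W_{j,k}\big).\]
Since $\|U_1\|\leq M$ and $\|W_{1,k}\|\leq M$, induction on $k$ gives
\[\|U_k-W_{1,k}\|\leq2M\sum_j\delta_j\leq\frac1{4M}\quad\text{and}\quad\|U_k\|\leq2M.\]
Let $W'=\Theta(n_k,(w_1\cdots w_{k-1})^{-1},n_1)$. By the choice of $N_1$, the products $W'W_{1,k}$ and $W_{1,k}W'$ are within $\delta_1$ of $P_{n_k}$ and $P_{n_1}$, respectively. Hence
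\[\|W'U_k-P_{n_k}\|\leq\tfrac12\quad\text{and}\quad\|U_kW'-P_{n_1}\|\leq\tfrac12.\]
So $U_k:X_k\to X_1$ is invertible, with inverse of norm at most $2M$. This also holds for $k=1$. Put $V_k=(U_k|_{X_k})^{-1}P_{n_1}\in\cL(X)$. Then
\[\|V_k\|\leq2M^2,\qquad V_kU_k=P_{n_k},\qquad D_kV_{k+1}=V_k.\]

Define uniformly bounded linear maps $\pi_k:\mathfrak N\to\cL(X)$ by $\pi_k(A)=U_kAV_k$. We have
\begin{equation}\label{increments}
\pi_k(A)-\pi_{k+1}(A)=U_k\big(P_{n_k}AD_k-D_kA\big)V_{k+1}.
\end{equation}
For $A=A_i$ and $k\geq i$, this has norm at most $4M^32^{-k}$, so $(\pi_k(A_i))_k$ converges in norm. If $K$ is compact, then $\|P_{n_k}K\|\to0$, so $\pi_k(K)\to0$ in norm. By density, $\lim_k\pi_k(A)$ exists in norm for every $A\in\mathfrak N$. The formula
\[\pi(\cQ A)=\lim_k\pi_k(A)\]
therefore defines a bounded linear map $\pi:\cN\to\cL(X)$.

For $A,B\in\mathfrak N$,
\[\pi_k(A)\pi_k(B)-\pi_k(AB)=U_k\big(P_{n_k}AP_{n_k}-P_{n_k}A\big)BV_k.\]
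This tends to zero by Proposition \ref{matrix units}(iii), with $l=n=n_k$ and $v=1$. Thus $\pi$ is a homomorphism.

Finally, $\cQ D_k$ lies in the linear span of $\varphi(G)$, so it commutes with $\cN$. Hence the operator in \eqref{increments} is compact for every $k$. It follows that
\[\cQ\pi(\cQ A)=\cQ\pi_1(A)=\cQ(P_{n_1}AP_{n_1})=\frac{1-\varphi(\tau_{n_1})}2\,\cQ A,\]
and the theorem holds with $\tau=\tau_{n_1}$.
\end{proof}

\section{An algebra of density $\aleph_1$}\label{aleph section}

It remains to prove Theorem \ref{thmA}(ii). By \cite{MPZ}, $C[0,\alpha]$ is the Calkin algebra of a separable space for every countable ordinal $\alpha$. We show that this hierarchy stops at $\omega_1$, and then use an $\ell_1$-system to exclude nonseparable spaces. For a compact space $K$, we write $K^{(\beta)}$ for its Cantor-Bendixson derivatives.

\begin{proposition}\label{height}
Let $X$ be separable and infinite dimensional, and let $\mathcal S\subset\Calk(X)$ be countable. Suppose that the commutant of $\mathcal S$ in $\Calk(X)$ is isomorphic as an algebra to $C(K)$, where $K$ is a scattered compact Hausdorff space. Then $K^{(\beta)}=\emptyset$ for some countable ordinal $\beta$.
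\end{proposition}

\begin{proof}
Let $\mathcal I$ be the set of $T\in\cL(X)$ for which $\cQ T$ is a non-zero idempotent commuting with $\mathcal S$. It is Borel, because $\mathcal S$ is countable. Each $T\in\mathcal I$ determines a non-empty clopen set $U(T)\subset K$, and all such sets occur.

A \emph{system of height $n\geq0$} is a family $(T_s)$ in $\mathcal I$, indexed by the binary strings of length at most $n$, such that
\[T_{s0}T_s\sim T_{s0},\qquad T_{s1}T_s\sim T_{s1},\qquad T_{s0}T_{s1}\sim0\]
whenever $|s|<n$. In other words, $U(T_{s0})$ and $U(T_{s1})$ are disjoint subsets of $U(T_s)$. The systems form a standard Borel space. Write $d'\prec d$ if the system $d'$ extends $d$ by one level. This is a Borel relation.

An infinite $\prec$-decreasing sequence would give a full dyadic tree of non-empty clopen sets, and so a continuous map from a closed subset of $K$ onto $\{0,1\}^\N$. That is impossible for scattered compact $K$. Thus $\prec$ is well founded. By \ref{D3}, its rank function
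\[r(d)=\sup\{r(d')+1:d'\prec d\}\]
takes countable values.

We claim that if $d=(T_s)$ has height $n$, and $U(T_s)$ meets $K^{(\beta)}$ whenever $|s|=n$, then $r(d)\geq\beta$. We argue by induction on $\beta$. Let $\gamma<\beta$. Each of these sets $U(T_s)$ contains an accumulation point of $K^{(\gamma)}$, and hence contains two disjoint clopen sets that meet $K^{(\gamma)}$. Lifting the corresponding idempotents gives $d'\prec d$, and $r(d')\geq\gamma$ by the inductive hypothesis. So $r(d)>\gamma$ for all $\gamma<\beta$, which proves the claim.

Apply the claim to the system $d$ of height zero that consists of the identity. It shows that $K^{(r(d)+1)}=\emptyset$.
\end{proof}

Taking $\mathcal S=\emptyset$, we see that $C[0,\alpha]$ is the Calkin algebra of a separable space if and only if $\alpha$ is countable.

\begin{definition}\label{def O}
Let $\cO$ be the closed unital subalgebra of $\cL(\ell_1)$ generated by the matrix units $e_{i,j}$ and the operators $a_n$, $b_n$ of Remark \ref{standard system}.
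\end{definition}

\begin{proof}[Proof of Theorem \ref{thmA}(ii)]
Let $\cB=C([0,\omega_1],\cO)$, with pointwise multiplication and the supremum norm. The functions $1_{[0,\alpha]}b$, where $\alpha\leq\omega_1$ and $b\in\cO$, span a dense subspace. Since $\cO$ is separable and $C[0,\omega_1]$ is not, $\cB$ has density $\aleph_1$. Suppose that $\cB$ is isomorphic to $\Calk(X)$.

We first show that $X$ has no complemented copy of $\ell_1$. Otherwise, by Proposition \ref{corners}, some corner $e\cB e$ is isomorphic to $\Calk(\ell_1)$. Choose $\alpha$ with $e(\alpha)\neq0$. Evaluation at $\alpha$ maps $e\cB e$ onto the non-zero separable algebra $e(\alpha)\cO e(\alpha)$. This is impossible, because $\Calk(\ell_1)$ is simple and nonseparable.

The constant functions $a_n$, $b_n$ form an $\ell_1$-system in $\cB$. Hence $X$ is separable, by Proposition \ref{dichotomy}. Let $\mathcal S$ consist of the constant functions $e_{i,j}$. An operator on $\ell_1$ that commutes with all matrix units is scalar, so the commutant of $\mathcal S$ in $\cB$ is $C[0,\omega_1]$. But $\omega_1\in[0,\omega_1]^{(\beta)}$ for every countable $\beta$, contrary to Proposition \ref{height}.
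\end{proof}

\section{Open problems and directions}

We close with the limits of our results. Both obstructions need an uncountable family of elements, so neither applies to a separable algebra. In particular, they have no bearing on the separable algebras proposed in \cite[Section 7]{MP}.

Our only means of excluding nonseparable spaces is Proposition \ref{dichotomy}, which is specific to $\ell_1$. We have not been able to remove the separability assumption from Theorem \ref{thmB} in the other cases.

\begin{problem}
Is $\cL(\ell_2)$, or $\cL(c_0)$, isomorphic to the Calkin algebra of a nonseparable Banach space?
\end{problem}

For the same reason, we do not know whether the coefficient algebra $\cO$ is needed in Theorem \ref{thmA}(ii).

\begin{problem}
Is $C[0,\omega_1]$ a Calkin algebra? Is every unital $C^*$-algebra of density $\aleph_1$ a Calkin algebra?
\end{problem}

In Theorem \ref{essential} the Borel condition was automatic, because countably many rows determine an element of $\cL(E)$. This argument is not available in $\Calk(E)$. In view of \cite{Farah}, set-theoretic axioms may be relevant to the following.

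\begin{problem}
Does Theorem \ref{thmC} hold for arbitrary isomorphisms? In particular, must a separable Banach space with the same Calkin algebra as $\ell_2$ be isomorphic to $\ell_2$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AA} A. Acuaviva and P. Acuaviva, \emph{Mathematical discovery in the wild: AI-guided proofs in Banach space theory}, arXiv:2607.17388 (2026).

\bibitem{Anselone} P. M. Anselone, \emph{Collectively compact operator approximation theory and applications to integral equations}, Prentice-Hall, 1971.

\bibitem{AH} S. A. Argyros and R. G. Haydon, \emph{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. \textbf{206} (2011), 1--54.

\bibitem{BP} C. Bessaga and A. Pe\l czy\'nski, \emph{On bases and unconditional convergence of series in Banach spaces}, Studia Math. \textbf{17} (1958), 151--164.

\bibitem{Calkin} J. W. Calkin, \emph{Two-sided ideals and congruences in the ring of bounded operators in Hilbert space}, Ann. of Math. (2) \textbf{42} (1941), 839--873.

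\bibitem{Eidelheit} M. Eidelheit, \emph{On isomorphisms of rings of linear operators}, Studia Math. \textbf{9} (1940), 97--105.

\bibitem{Farah} I. Farah, \emph{All automorphisms of the Calkin algebra are inner}, Ann. of Math. (2) \textbf{173} (2011), 619--661.

\bibitem{GMF} I. C. Gohberg, A. S. Markus, and I. A. Feldman, \emph{Normally solvable operators and ideals associated with them}, Amer. Math. Soc. Transl. (2) \textbf{61} (1967), 63--84.

\bibitem{HK} B. Horv\'ath and T. Kania, \emph{Unital Banach algebras not isomorphic to Calkin algebras of separable Banach spaces}, Proc. Amer. Math. Soc. \textbf{149} (2021), 4781--4787.

\bibitem{Kechris} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{LS1} R. Liu and J. Shen, \emph{Inverse-limit detection envelopes as Calkin algebras}, arXiv:2609.32330 (2026).

\bibitem{LS2} R. Liu and J. Shen, \emph{Duals of separable Banach spaces as Calkin algebras and universal ideal quotients}, arXiv:2609.32334 (2026).

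\bibitem{Motakis} P. Motakis, \emph{Separable spaces of continuous functions as Calkin algebras}, J. Amer. Math. Soc. \textbf{37} (2024), 1--37.

\bibitem{MP} P. Motakis and D. Puglisi, \emph{The compact operators on $c_0$ as a Calkin algebra}, arXiv:2403.04137 (2024).

\bibitem{MPZ} P. Motakis, D. Puglisi, and D. Zisimopoulou, \emph{A hierarchy of Banach spaces with $C(K)$ Calkin algebras}, Indiana Univ. Math. J. \textbf{65} (2016), 39--67.

\bibitem{Pelczynski} A. Pe\l czy\'nski, \emph{Projections in certain Banach spaces}, Studia Math. \textbf{19} (1960), 209--228.

\bibitem{Sobczyk} A. Sobczyk, \emph{Projection of the space $(m)$ on its subspace $(c_0)$}, Bull. Amer. Math. Soc. \textbf{47} (1941), 938--947.

\bibitem{Tarbard} M. Tarbard, \emph{Operators on Banach spaces of Bourgain-Delbaen type}, D.Phil. thesis, University of Oxford, 2013, arXiv:1309.7469.

\bibitem{Velickovic} B. Veli\v ckovi\'c, \emph{Definable automorphisms of $\mathcal P(\omega)/\mathrm{fin}$}, Proc. Amer. Math. Soc. \textbf{96} (1986), 130--135.

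\end{thebibliography}

\end{document}
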